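# A reciprocity law for Herbrand functions of arbitrary wild representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bushnell and Henniart proved that the Herbrand function of a totally wild representation of Carayol type satisfies a functional equation, and deduced the ramification structure of such representations. We remove the Carayol hypothesis. We prove a reciprocity law for pairs of representations of wild inertia, which is their equation when one member of the pair is trivial. Every irreducible representation of dimension greater than one belongs to such a pair. We deduce a factorization of the Herbrand function of every endo-class, and the decomposition type of every irreducible wild representation on every ramification subgroup.

## 1. Introduction

### 1.1. Notation

Let $F$ be a non-Archimedean local field of residual characteristic $p$, with Weil group $W_F$ and wild inertia group $P$. For $x>0$, let $R(x)$ be the ramification subgroup in the upper numbering, and let $R^+(x)$ be the closure of $\bigcup_{y>x}R(y)$. We write $\psi_{L/F}$ and $\varphi_{L/F}=\psi_{L/F}^{-1}$ for the classical Herbrand functions.

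Representations of these groups are smooth, complex and finite-dimensional. Let $\widehat P$ be the set of classes of irreducible representations of $P$. Their dimensions are powers of $p$. The Swan exponent
$$\operatorname{sw}U=\int_0^\infty \operatorname{codim}U^{R(x)}\,dx$$
of a representation $U$ of $P$ lies in $\mathbb Z_{(p)}$. "Prime to $p$" means a unit of this ring. The *slope* of an irreducible $U$ is $\operatorname{sw}U/\dim U$.

The Langlands correspondence identifies endo-classes $\Theta$ of simple characters with $W_F$-orbits in $\widehat P$. In [BH17], Bushnell and Henniart attach to $\Theta$ a *Herbrand function* $\Psi_\Theta$, an increasing piecewise linear homeomorphism of $[0,\infty)$. We write $\Psi_\sigma=\Psi_\Theta$ for $\sigma$ in the corresponding orbit. It is the identity if $\dim\sigma=1$. For $\sigma,\rho\in\widehat P$ put
$$\Delta(\sigma,\rho)=\inf\{x>0:\operatorname{Hom}_{R(x)}(\rho,\sigma)\neq0\},\qquad \mathbb A(\sigma,\rho)=\Psi_\sigma(\Delta(\sigma,\rho)).$$

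### 1.2. What was known

One says that $\sigma\in\widehat P$ is *of Carayol type* if $\dim\sigma>1$ and $\operatorname{sw}\sigma$ is prime to $p$. Suppose that $\sigma$ is of this type, has slope $\varsigma$, and extends to $W_F$. Define $c$ by $c+\Psi_\sigma(c)=\varsigma$. The three principal theorems of [BH19] give the following.

* **(BH1)** For $x,y\in[0,\varsigma]$, one has $\Psi_\sigma(x)+y=\varsigma$ if and only if $\Psi_\sigma(y)+x=\varsigma$. Among representations of dimension $>1$ whose slope cannot be lowered by twisting, this characterizes Carayol type.
* **(BH2)** For a suitably chosen parameter field $E$, one has $\Psi_\sigma=\psi_{E/F}/\dim\sigma$ on $[0,c]$. With (BH1), this says that $\Psi_\sigma$ is a *bi-Herbrand function*.
* **(BH3)** The restriction $\sigma|R^+(c)$ is a sum of characters, and $\Psi_\sigma=\psi_{L/F}/\dim\sigma$ on $[0,c]$, where $W_L$ is the stabilizer of one of them. Also $\sigma|R^+(j)$ is multiplicity-free for each jump $j<c$ of $\Psi_\sigma$ [BH19, 9.2 Complement 1, 9.5].

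Carayol type is the first step of the Bushnell–Kutzko hierarchy. For general $\sigma$, [BH17, §§7–8] gives a procedure for evaluating $\Psi_\sigma$ pointwise, its initial and final slopes, a description of the first jump, and examples. These show that $\Psi_\sigma$ need be neither symmetric nor convex. The recent papers of Jana and Mondal [JM] on adjoint slopes and of Ueda [U] on $\mathrm{GL}_3$ concern, in the totally wild case, only twists of Carayol representations. I know of no earlier functional equation beyond that class.

### 1.3. New results

For distinct $\sigma,\rho\in\widehat P$ and $z=\Delta(\sigma,\rho)$, put
$$V(\sigma,\rho)=\operatorname{Hom}_{R^+(z)}(\rho,\sigma).$$
This is the part of least slope of the $P$-representation $\check\rho\otimes\sigma$. Call $(\sigma,\rho)$ a **Carayol pair** if $V(\sigma,\rho)$ has dimension one or has Swan exponent prime to $p$.

**Theorem A (reciprocity).** *Let $(\sigma,\rho)$ be a Carayol pair. This holds, in particular, if $\dim\sigma\ne\dim\rho$ and $\operatorname{sw}(\check\rho\otimes\sigma)$ is prime to $p$. Put $z=\Delta(\sigma,\rho)$, $t=\mathbb A(\sigma,\rho)$ and $V=V(\sigma,\rho)$. Then $V$ is irreducible, and for $x,y\in[0,z]$,*
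$$\Psi_\sigma(x)+\Psi_\rho(y)=t\iff \Psi_\sigma(y)+\Psi_\rho(x)=t\iff \Psi_V(x)+y=z. \tag{1}$$

The case $\rho=1$ is the functional equation in (BH1).

Call $\rho$ a **parent** of $\sigma$ if, among representations in $\widehat P$ of dimension less than $\dim\sigma$, it is nearest to $\sigma$ for $\Delta$, and it has least dimension among the nearest ones.

**Theorem B (all endo-classes).** *Let $\sigma\in\widehat P$ have dimension $>1$.*

1. *Parents of $\sigma$ exist. They are exactly the $\rho\in\widehat P$ with $\dim\rho<\dim\sigma$ and $\operatorname{sw}(\check\rho\otimes\sigma)$ prime to $p$.*
2. *Choose $\sigma_0,\dots,\sigma_s=\sigma$ with $\dim\sigma_0=1$ and $\sigma_{i-1}$ a parent of $\sigma_i$. Let $z_i,\kappa_i,V_i$ be the values of $\Delta,\mathbb A,V$ on $(\sigma_i,\sigma_{i-1})$. Then $\kappa_1>\dots>\kappa_s$ and*
$$\Psi_\sigma=B_s\circ\cdots\circ B_1,\qquad B_i=\Psi_{\sigma_i}\circ\Psi_{\sigma_{i-1}}^{-1},$$
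*where $B_i$ is the identity on $[\kappa_i,\infty)$ and*
$$B_i(\kappa_i-B_i(u))=\kappa_i-u\qquad(0\le u\le\kappa_i).$$
*Moreover, each $V_i$ is of Carayol type, and*
$$\Psi_{\sigma_i}(x)=\kappa_i-\Psi_{\sigma_{i-1}}\big(z_i-\Psi_{V_i}(x)\big)\qquad(0\le x\le z_i).$$
3. *Let $\dim\rho<\dim\sigma$. Suppose that $\Delta(\sigma,\xi)\ge\Delta(\sigma,\rho)$ whenever $\dim\xi\le\dim\rho$, with strict inequality if $\dim\xi<\dim\rho$. Then the first equivalence in (1) holds if and only if $\operatorname{sw}(\check\rho\otimes\sigma)$ is prime to $p$.*

By part 2 and (BH2), after a tame base change, every Herbrand function is built from bi-Herbrand functions by an explicit recursion. Part 3 extends the characterization in (BH1).

Write $D_\sigma(x)$ for the dimension, and $M_\sigma(x)$ for the multiplicity, of an irreducible constituent of $\sigma|R(x)$. Derivatives are taken from the left.

**Theorem C (ramification structure).** *Let $\sigma\in\widehat P$ have dimension $n>1$ and parent $\rho$. Put $z=\Delta(\sigma,\rho)$ and $\kappa=\mathbb A(\sigma,\rho)$, and define $c$ by $\Psi_\sigma(c)+\Psi_\rho(c)=\kappa$.*

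1. *The restrictions $\sigma|R(c)$ and $\rho|R(c)$ are multiplicity-free. Every irreducible constituent of $\sigma|R^+(c)$ is a twist of a constituent of $\rho|R^+(c)$ by a character.*
2. *For all $x>0$,*
$$D_\sigma(x)=\begin{cases}1/\Psi_\sigma'(x),&x\le c,\\ D_\rho(x),&x>c,\end{cases}\qquad M_\sigma(x)=\begin{cases}D_\sigma(x)\Psi_\sigma'(x),&x\le z,\\ nM_\rho(x)/\dim\rho,&x>z.\end{cases}$$
3. *Suppose that $\sigma$ extends to $W_F$, and let $W_L$ be the stabilizer of a constituent of $\sigma|R(c)$. Then $L/F$ is totally wildly ramified and*
$$\Psi_\sigma(x)=\begin{cases}\psi_{L/F}(x)/n,&0\le x\le c,\\ \kappa-\Psi_\rho\big(\varphi_{L/F}(n\kappa-n\Psi_\rho(x))\big),&c\le x\le z,\\ \Psi_\rho(x),&x\ge z.\end{cases}\tag{2}$$

In (2), the points $z$ and $c$ are recovered from $\Psi_\rho(z)=\kappa$ and $\psi_{L/F}(c)/n+\Psi_\rho(c)=\kappa$. So (2) computes $\Psi_\sigma$ from $\Psi_\rho$ and $(L,n,\kappa)$. For a large class of endo-classes, the necessary data can be read from the stratum.

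**Theorem D (formula from the stratum).** *Let $\Theta$ be totally wild of degree $n=p^r>1$, realized on a simple stratum $[\mathfrak a,m,0,\beta]$ in $\mathrm M_n(F)$. Let $\beta=\beta_s,\beta_{s-1},\dots,\beta_0$ be its successive Bushnell–Kutzko approximations, ending with $\beta_0\in F$. For $1\le i\le s$ put $E_i=F[\beta_i]$ and $\kappa_i=-k_0(\beta_i,\mathfrak a)/n$.*

*Suppose that each $E_i/F$ is separable and that all jumps of $\psi_{E_i/F}$ are less than $\kappa_i/2$. Then $\Psi_\Theta$ is obtained from the identity by applying (2) successively to the data $(E_i,[E_i:F],\kappa_i)$, for $i=1,\dots,s$.*

*If $F$ has characteristic zero, the hypothesis holds whenever $\kappa_s>2rp\,v_F(p)/(p-1)$.*

Theorems A–C have no restriction on $F$, $p$ or the dimension. The automorphic description (BH2) is generalized only under the hypothesis of Theorem D, and I do not classify the functions that occur as $\Psi_\Theta$.

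Descent along cyclic extensions of degree $p$ is the method of [BH19, §3]. The new step is to apply it to pairs, where the effect of induction on one member exactly compensates the effect of restriction on the other. The proof of Theorem A does not use (BH1)–(BH3).

## 2. Preliminaries

### 2.1. Representations of $P$

If $U$ is irreducible of slope $s$, then $U^{R(x)}=0$ for $0<x\le s$, and $R^+(s)$ acts trivially. Hence $\Delta(\sigma,\rho)$ is the least slope of a constituent of $\check\rho\otimes\sigma$. It is positive if $\sigma\neq\rho$, and
$$\operatorname{Hom}_{R(x)}(\rho,\sigma)\ne0\iff x>\Delta(\sigma,\rho),\qquad \operatorname{Hom}_{R^+(x)}(\rho,\sigma)\ne0\iff x\ge\Delta(\sigma,\rho).$$
Write $h_x(U,U')=\dim\operatorname{Hom}_{R(x)}(U,U')$.

Let $N$ be a closed normal subgroup of $P$. By Clifford theory, $\sigma|N$ is a multiple of the sum over one $P$-orbit of irreducible representations. The multiplicity and the size of the orbit are powers of $p$. If $\sigma$ and $\xi$ share a constituent on $N$, then
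$$(\dim\xi)\cdot\sigma|N\cong(\dim\sigma)\cdot\xi|N. \tag{3}$$
It follows that $\Delta$ is an ultrametric and that $\dim V(\sigma,\rho)$ is a power of $p$.

### 2.2. Results quoted

**(F1) Tame base change.** Every $\sigma\in\widehat P$ extends to $W_T$ for some finite tame $T/F$ [BH14, 1.3]. If $e=e(T|F)$, then $P_T=P$ and $R_T(ex)=R(x)$. The Herbrand function over $T$ satisfies $\Psi_\sigma^T(ex)=e\Psi_\sigma(x)$ [BH17, 7.1; BH19, (2.2.3)].

Integrality of Swan exponents over $T$ gives $\operatorname{sw}U\in\mathbb Z_{(p)}$. Tame base change multiplies $\operatorname{sw}$, $\Delta$ and $\mathbb A$ by the unit $e$. It therefore preserves Carayol pairs, parents and the equivalences (1). We use it freely.

**(F2) Higher ramification theorem.** The $\sigma\in\widehat P$ that extend to $W_F$ correspond to the totally wild endo-classes, with $\deg\Theta=\dim\sigma$ [BH14, §6]. For two such representations, $\mathbb A(\sigma,\rho)$ is the distance between their endo-classes [BH17, §§5–6].

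This distance is defined as follows. Realize both classes on a hereditary order of period $e$. The distance is $j/e$, where $j\ge0$ is least such that the two simple characters intertwine after restriction to their groups $H^{j+1}$. It is symmetric, so by (F1),
$$\Psi_\sigma(\Delta(\sigma,\rho))=\Psi_\rho(\Delta(\sigma,\rho))\qquad(\sigma,\rho\in\widehat P). \tag{4}$$

**(F3) Conductor formula.** Let $\sigma$ correspond to a totally wild $\Theta$ of degree $n$, realized on $[\mathfrak a,m,0,\beta]$ in $\mathrm M_n(F)$. By definition $\Psi_\sigma=\Phi_\Theta^{-1}\circ\Sigma_\sigma$. Outside finite sets,
$$\Sigma_\sigma'(x)=h_x(\sigma,\sigma)/n^2,\qquad \Phi_\Theta'(u)=1/[F[\gamma_u]:F].$$
Here $[\mathfrak a,m,\lfloor nu\rfloor,\gamma_u]$ is a simple stratum equivalent to $[\mathfrak a,m,\lfloor nu\rfloor,\beta]$, and $\gamma_u=0$ if $nu\ge m$. See [BH17, (3.1.2), (4.4.1)], which rests on [BHK, 6.5].

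### 2.3. Two consequences

**Lemma 1.** *One has $\Psi_\sigma(x)=\Psi_\xi(x)$ for $x\ge\Delta(\sigma,\xi)$.*

*Proof.* Let $x>\Delta(\sigma,\xi)$ lie in $\mathbb Z_{(p)}$ and differ from the slopes of the constituents of $\check\sigma\otimes\sigma$. Class field theory over a tame extension provides a character $\chi$ of $P$ of slope $x$. The least slope in $\chi\otimes\check\sigma\otimes\sigma$ is $x$, so
$$\Delta(\chi\otimes\sigma,\sigma)=x. \tag{5}$$
Hence also $\Delta(\chi\otimes\sigma,\xi)=x$. By (4), $\Psi_\sigma(x)=\Psi_{\chi\otimes\sigma}(x)=\Psi_\xi(x)$. Conclude by continuity. ∎

Put $z_\sigma=\inf\{\Delta(\sigma,\xi):\dim\xi<\dim\sigma\}$, with $z_\sigma=\infty$ if $\sigma$ is a character.

**Lemma 2.** *Let $\sigma\in\widehat P$ have dimension $n$. Then*
$$\Psi_\sigma(x)=\frac1n\int_0^x h_u(\sigma,\sigma)\,du\qquad(0\le x\le z_\sigma). \tag{6}$$
*If $n>1$, then $\sigma$ has a parent, and $n\Psi_\sigma(z_\sigma)$ is prime to $p$.*

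*Proof.* The case $n=1$ is trivial. For $\xi\in\widehat P$, define $\delta_\xi$ outside a finite set by
$$\Psi_\xi'(x)=\delta_\xi(x)\,h_x(\xi,\xi)/(\dim\xi)^2.$$
By (F1) and (F3), $\delta_\xi\le\dim\xi$. By Lemma 1 and (3),
$$\delta_\sigma(x)=\delta_\xi(x)\le\dim\xi\qquad(x>\Delta(\sigma,\xi)). \tag{7}$$

We may assume that $\sigma$ is as in (F3), with simple character $\theta$. Put $k=-k_0(\beta,\mathfrak a)$ and $\gamma=\gamma_{k/n}$. The extension $F[\gamma]/F$ is totally ramified, and its degree $n'$ is a proper divisor of $n$ [BK, (2.4.1)]. By (F3), $\delta_\sigma(x)=n$ when $\Psi_\sigma(x)<k/n$, and $\delta_\sigma(x)=n'$ when $\Psi_\sigma(x)$ is slightly greater than $k/n$. Thus (7) gives two facts:

* if $\dim\xi<n$, then $\mathbb A(\sigma,\xi)\ge k/n$;
* if $\mathbb A(\sigma,\xi)\le k/n$, then $\dim\xi\ge n'$.

By the construction of simple characters [BK, §3.2], $\theta|H^{k+1}(\beta,\mathfrak a)$ is the restriction of a simple character attached to $\gamma$ (the trivial one if $\gamma=0$). Its endo-class corresponds to some $\rho$ of dimension $n'$ with $\mathbb A(\sigma,\rho)\le k/n$. Hence $\rho$ is a parent and $\Psi_\sigma(z_\sigma)=k/n$. Formula (6) follows.

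It remains to show that $p\nmid k$. If $\gamma=0$, then $\beta$ is minimal over $F$ and $k=m$ is prime to $n$. Otherwise, by [BK, (2.4.1), (2.2.8)], the derived stratum of $\beta$ relative to $\gamma$ is equivalent to one given by an element $\alpha$ minimal over $F[\gamma]$. The extension $F[\gamma,\alpha]/F[\gamma]$ is totally ramified of degree $n/n'$, and $\alpha$ has valuation $-k$ in $F[\gamma,\alpha]$. Minimality makes $k$ prime to $n/n'$, hence to $p$. ∎

The proof shows that the Bushnell–Kutzko approximation $\gamma$ yields a parent $\rho$, with $\mathbb A(\sigma,\rho)=-k_0(\beta,\mathfrak a)/n$.

## 3. Carayol pairs

In this section $z=\Delta(\sigma,\rho)$ and $V=V(\sigma,\rho)$. All constituents of $V$ have slope $z$, so $\operatorname{sw}V=z\dim V$. Since $V(\rho,\sigma)\cong\check V$, the notion of Carayol pair is symmetric.

**Lemma 3.** *If $(\sigma,\rho)$ is a Carayol pair, then $V$ is irreducible and $z\le\min(z_\sigma,z_\rho)$. In particular, (6) holds on $[0,z]$ for both $\sigma$ and $\rho$.*

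*Proof.* Let $U\ne0$ have all its constituents of slope $z$. Then $z\dim U\in\mathbb Z_{(p)}$. As $\dim V$ is a power of $p$, the definition of a Carayol pair gives
$$\dim V\ \text{ divides }\ \dim U. \tag{8}$$
So $V$ is irreducible.

Suppose that $\dim\xi<\dim\sigma$ and $\Delta(\sigma,\xi)<z$. Then $\Delta(\xi,\rho)=z$, and (3) gives
$$\dim V(\xi,\rho)=\frac{\dim\xi}{\dim\sigma}\dim V<\dim V.$$
This contradicts (8). Thus $z\le z_\sigma$, and by symmetry $z\le z_\rho$. ∎

**Lemma 4.** *If $\dim\rho<\dim\sigma$, the following are equivalent:*

(a) *$\rho$ is a parent of $\sigma$;*

(b) *$(\sigma,\rho)$ is a Carayol pair;*

(c) *$\operatorname{sw}(\check\rho\otimes\sigma)$ is prime to $p$.*

*When they hold, $V$ is of Carayol type.*

*Proof.* Put $q=\dim\sigma/\dim\rho$, a multiple of $p$. Decompose, as representations of $P$,
$$\check\rho\otimes\sigma=V\oplus V',\qquad \check\rho\otimes\rho=X\oplus X',$$
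where $X$ is the space of $R^+(z)$-fixed vectors. By (3), $\dim V=q\dim X>1$, and $V'\cong q\cdot X'$ on $R^+(z)$. Neither $V'$ nor $X'$ has a nonzero $R(x)$-fixed vector for $x\le z$. Hence $\operatorname{sw}V'=q\operatorname{sw}X'\in p\mathbb Z_{(p)}$. This proves (b)⇔(c). With Lemma 3, it also gives the last assertion.

Assume (a). Then $z=z_\sigma$. Every $\xi$ with $\dim\xi<\dim\rho$ has $\Delta(\sigma,\xi)>z$, hence $\Delta(\rho,\xi)>z$. So (6) applies to $\rho$ at $z$. Using (4),
$$\dim\sigma\cdot\Psi_\sigma(z_\sigma)=q\int_0^z\dim X^{R(u)}\,du=q(z\dim X-\operatorname{sw}X)=\operatorname{sw}V-q\operatorname{sw}X.$$
The left side is prime to $p$ by Lemma 2, so (b) holds.

Assume (b). Lemma 3 gives $z=z_\sigma$. If $\Delta(\sigma,\xi)=z$ and $\dim\xi<\dim\rho$, then $\dim V(\sigma,\xi)<\dim V$ by (3), contrary to (8). So (a) holds. ∎

## 4. Proof of Theorem A

For distinct $\sigma,\rho$, both $\Psi_\sigma$ and $\Psi_\rho$ map $[0,z]$ onto $[0,t]$, by (4). There is therefore a unique decreasing homeomorphism $\iota_{\sigma,\rho}$ of $[0,z]$ such that
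$$\Psi_\sigma(x)+\Psi_\rho(\iota_{\sigma,\rho}(x))=t.$$
Clearly $\iota_{\rho,\sigma}=\iota_{\sigma,\rho}^{-1}$.

If $(\sigma,\rho)$ is a Carayol pair, then so is $(V,1)$, and $\iota_{V,1}(x)=z-\Psi_V(x)$. We must show that $\iota_{\sigma,\rho}$ is an involution and equals $\iota_{V,1}$.

### 4.1. Cyclic extensions of degree $p$

For $a\ge0$ put
$$\lambda_a(x)=\max\{x,\ px-(p-1)a\}.$$
This function has slope $1$ below $a$ and slope $p$ above $a$.

Let $K/F$ be cyclic and totally ramified of degree $p$, with ramification jump $a$, a positive integer. Put $Q=P_K$ and $\psi=\psi_{K/F}=\lambda_a$. Then [S, Ch. IV; BH19, 1.4 and 3.3]
$$R(x)\cap Q=R_K(\psi(x)),\qquad R^+(x)\cap Q=R_K^+(\psi(x)).$$
Moreover, $R(x)\subset Q$ exactly when $x>a$, and $R^+(x)\subset Q$ exactly when $x\ge a$. All invariants of representations of $Q$ are taken relative to $K$.

Write $\operatorname{Ind}=\operatorname{Ind}_Q^P$. For a representation $U$ of $Q$ and a closed normal subgroup $N$ of $P$,
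$$\begin{aligned}(\operatorname{Ind}U)^N&=\operatorname{Ind}(U^N)&&\text{if }N\subset Q,\\ (\operatorname{Ind}U)^N|Q&\cong U^{N\cap Q}&&\text{if }N\not\subset Q.\end{aligned}\tag{9}$$
In the second case $P=QN$, and the isomorphism is evaluation at $1$. Put $h_x^Q=\dim\operatorname{Hom}_{R(x)\cap Q}$. For a representation $\xi$ of $P$, the projection formula and (9) give
$$h_x(\operatorname{Ind}U,\xi)=\psi'(x)\,h_x^Q(U,\xi|Q)\qquad(x\neq a). \tag{10}$$

### 4.2. The descent step

**Proposition 5.** *Let $(\sigma,\rho)$ be a Carayol pair with $\sigma=\operatorname{Ind}\tau$. There is a constituent $\eta$ of $\rho|Q$ with the following properties.*

1. *$(\tau,\eta)$ is a Carayol pair over $K$, and $\Delta_K(\tau,\eta)=\psi(z)$.*
2. *Put $Y=V(\tau,\eta)$. If $z\ge a$, then $V\cong\operatorname{Ind}Y$. If $z<a$, then $V|Q\cong Y$.*
3. *$\iota_{\sigma,\rho}=\psi^{-1}\circ\iota_{\tau,\eta}\circ\psi$.*

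*Proof.* **Step 1: the new pair.** Put $z'=\psi(z)$ and $Y=\operatorname{Hom}_{R_K^+(z')}(\rho|Q,\tau)$. Apply (9) to $\check\rho\otimes\sigma=\operatorname{Ind}(\check\rho|Q\otimes\tau)$. We get $V\cong\operatorname{Ind}Y$ if $z\ge a$, and $V|Q\cong Y$ if $z<a$. In the latter case $P=QR^+(z)$, and $R^+(z)$ acts trivially on $V$. In both cases, irreducibility of $V$ implies that of $Y$.

So exactly one constituent $\eta$ of $\rho|Q$ contributes to $Y$. It satisfies $\Delta_K(\tau,\eta)\le z'$, and all other constituents are at distance $>z'$ from $\tau$. By (10), $h_x^Q(\tau,\eta)=0$ for $x<z$, $x\neq a$. Thus $\Delta_K(\tau,\eta)=z'$ and $Y=V(\tau,\eta)$.

If $z<a$, then $Y$ has the same dimension and Swan exponent as $V$. If $z\ge a$, then $\dim V=p\dim Y>1$, so $\operatorname{sw}V$ is prime to $p$. In that case
$$\operatorname{sw}Y=z'\dim Y=\operatorname{sw}V-(p-1)a\dim Y,$$
which is prime to $p$ whenever $\dim Y>1$. This proves parts 1 and 2.

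**Step 2: the effect of induction.** On $[0,z]$ put
$$f_1=\Psi_\tau\circ\psi,\qquad f_2=\Psi_\eta\circ\psi.$$
By (4) over $K$, we have $f_1(z)=f_2(z)$. Call this value $t'$. Part 3 is the assertion
$$\Psi_\sigma(x)+\Psi_\rho(y)=t\iff f_1(x)+f_2(y)=t'. \tag{11}$$
By Lemma 3, formula (6) applies to all four representations in the relevant ranges. The derivative identities below hold outside a finite subset of $(0,z)$.

Let $g\in P$ generate $P/Q$. By (6) and (10),
$$f_1'(x)=\frac{\psi'(x)}{\dim\tau}\,h_x^Q(\tau,\tau),\qquad p\Psi_\sigma'(x)=\frac{\psi'(x)}{\dim\tau}\sum_{j=0}^{p-1}h_x^Q(\tau,\tau^{g^j}).$$
By (3), the restrictions of $\tau$ and $\tau^{g^j}$ to $R(x)\cap Q$ are disjoint or isomorphic. The $j$ for which they are isomorphic form a subgroup of $\mathbb Z/p$.

Put $d=\mathbb A_K(\tau,\tau^g)$. The sum equals $h_x^Q(\tau,\tau)$ if $f_1(x)<d$, and $p\,h_x^Q(\tau,\tau)$ if $f_1(x)>d$. Integrating,
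$$p\Psi_\sigma=\lambda_d\circ f_1\quad\text{on }[0,z]. \tag{12}$$

**Step 3: $\rho|Q$ is reducible.** Then $\rho=\operatorname{Ind}\eta$. By Step 1, both $\Delta_K(\tau,\eta^g)$ and $\Delta_K(\tau^g,\eta)=\Delta_K(\tau,\eta^{g^{-1}})$ exceed $z'$. By the ultrametric inequality, so do $\Delta_K(\eta,\eta^g)$ and $\Delta_K(\tau,\tau^g)$.

Thus $d>t'$, and (12) reads $p\Psi_\sigma=f_1$. The same computation for $\rho=\operatorname{Ind}\eta$ gives $p\Psi_\rho=f_2$. Hence $pt=t'$, and (11) follows.

**Step 4: $\rho|Q=\eta$ is irreducible.** Let $\omega$ be a character of $P$ with kernel $Q$. Then $\operatorname{Ind}\eta=\bigoplus_j\omega^j\otimes\rho$. By (6) and (10),
$$f_2'(x)=\frac{\psi'(x)}{\dim\rho}\,h_x^Q(\eta,\eta)=\frac1{\dim\rho}\sum_{j=0}^{p-1}h_x(\omega^j\otimes\rho,\rho).$$
Put $b=\mathbb A(\rho,\omega\otimes\rho)$. As in Step 2, this equals $\Psi_\rho'(x)$ if $\Psi_\rho(x)<b$, and $p\Psi_\rho'(x)$ if $\Psi_\rho(x)>b$. So
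$$f_2=\lambda_b\circ\Psi_\rho\quad\text{on }[0,z]. \tag{13}$$

Since $\eta^g\cong\eta$, both $\tau$ and $\tau^g$ are at distance $z'$ from $\eta$. Hence $d\le t'$. Since $\omega\otimes\sigma\cong\sigma$, both $\rho$ and $\omega\otimes\rho$ are at distance $z$ from $\sigma$. Hence $b\le t$. Evaluating (12) and (13) at $z$ therefore gives
$$pt=pt'-(p-1)d,\qquad t'=pt-(p-1)b.$$
Solving, $t'=b+d$ and $pt=pb+d$. We claim that
$$\lambda_d\big(t'-\lambda_b(v)\big)=p(t-v)\qquad(0\le v\le t). \tag{14}$$
If $v\le b$, the argument of $\lambda_d$ is $b+d-v\ge d$, and the value is $pb+d-pv$. If $v\ge b$, the argument is $pb+d-pv\le d$, and $\lambda_d$ fixes it. This proves (14).

Take $v=\Psi_\rho(y)$. By (12)–(14), the equation $\Psi_\sigma(x)=t-\Psi_\rho(y)$ is equivalent to
$$\lambda_d(f_1(x))=\lambda_d(t'-f_2(y)).$$
As $\lambda_d$ is injective, (11) follows. ∎

### 4.3. The induction

We argue by induction on $\dim\sigma\cdot\dim\rho$, over all base fields at once. If both are characters, then so is $V$, and $\iota_{\sigma,\rho}(x)=z-x=\iota_{V,1}(x)$.

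The assertion is unchanged on exchanging $\sigma$ and $\rho$. Indeed, this inverts $\iota_{\sigma,\rho}$ and replaces $V$ by $\check V$, and $\Psi_{\check V}=\Psi_V$ on $[0,z]$ by Lemma 3 and (6). So assume $\dim\sigma>1$.

The image of $\sigma$ is a finite $p$-group. Hence $\sigma=\operatorname{Ind}_Q^P\tau$, where $Q$ is the kernel of a character $\omega$ of order $p$. After a tame base change, $\omega$ extends to $W_F$, and so corresponds to a character of $U_F^1$ of order $p$. Since $U_F^1$ is a direct factor of $F^\times$, this extends to a character of $F^\times$ of order $p$. Its class field $K/F$ is cyclic and totally ramified of degree $p$, with $P_K=Q$.

By Proposition 5 and the inductive hypothesis,
$$\iota_{\sigma,\rho}=\psi^{-1}\circ\iota_{\tau,\eta}\circ\psi=\psi^{-1}\circ\iota_{Y,1}\circ\psi,$$
and this is an involution. It remains to identify it with $\iota_{V,1}$.

If $z\ge a$, then $V=\operatorname{Ind}Y$, and the identification is Proposition 5 applied to $(V,1)$.

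If $z<a$, then $\psi$ is the identity on $[0,z]$. For $0<x\le z$ we have $R(x)=(R(x)\cap Q)R^+(z)$, so $h_x(V,V)=h_x^Q(Y,Y)$. By (6), $\Psi_V=\Psi_Y$ on $[0,z]$, and therefore $\iota_{V,1}=\iota_{Y,1}$.

Together with Lemmas 3 and 4, this proves Theorem A. ∎

## 5. Proof of Theorem B

**Part 1** follows from Lemmas 2 and 4.

**Part 2.** Because $\sigma_i$ is a parent of $\sigma_{i+1}$ and $\dim\sigma_{i-1}<\dim\sigma_i$, we have $\Delta(\sigma_{i+1},\sigma_{i-1})>z_{i+1}$. Hence $z_i>z_{i+1}$, and
$$\kappa_i=\Psi_{\sigma_i}(z_i)>\Psi_{\sigma_i}(z_{i+1})=\kappa_{i+1}.$$
The composite of the $B_i$ is $\Psi_\sigma$ because $\Psi_{\sigma_0}$ is the identity. By Lemma 1, $B_i$ is the identity on $[\kappa_i,\infty)$.

Given $u\in[0,\kappa_i]$, write $u=\Psi_{\sigma_{i-1}}(x)$, and define $y$ by $\Psi_{\sigma_i}(x)+\Psi_{\sigma_{i-1}}(y)=\kappa_i$. Theorem A gives
$$B_i(\kappa_i-B_i(u))=\Psi_{\sigma_i}(y)=\kappa_i-u.$$
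It also gives $y=z_i-\Psi_{V_i}(x)$, which is the recursion. Lemma 4 shows that $V_i$ is of Carayol type.

**Part 3.** One direction is Theorem A. Conversely, suppose that $\iota=\iota_{\sigma,\rho}$ is an involution of $[0,z]$. Its one-sided derivatives at $0$ and $z$ then have product $1$. By (6), the initial slope of any $\Psi_\xi$ is $1/\dim\xi$. Differentiating the definition of $\iota$ at the two endpoints, we obtain
$$\Psi_\sigma'(z)/\dim\sigma=\Psi_\rho'(z)/\dim\rho. \tag{15}$$

Choose $\tilde\sigma$ of least dimension with $\Delta(\sigma,\tilde\sigma)<z$. The hypothesis gives $\dim\tilde\sigma>\dim\rho$. Every $\xi$ with $\dim\xi<\dim\tilde\sigma$ satisfies $\Delta(\tilde\sigma,\xi)=\Delta(\sigma,\xi)\ge z$. It follows that $\rho$ is a parent of $\tilde\sigma$, so (15) also holds with $\tilde\sigma$ in place of $\sigma$.

By Lemma 1, $\Psi_{\tilde\sigma}=\Psi_\sigma$ near $z$. Hence $\dim\tilde\sigma=\dim\sigma$. We could therefore have chosen $\tilde\sigma=\sigma$, so $\rho$ is a parent of $\sigma$. Apply part 1. ∎

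## 6. Proof of Theorem C

The representation $V=V(\sigma,\rho)$ is of Carayol type and slope $z$. By Theorem A, $c+\Psi_V(c)=z$. So $c$ is the point attached to $V$ in (BH3), which we may apply after a tame base change.

Thus $V|R^+(c)$ is a sum of characters. By (6), the algebra $\operatorname{End}_{R(x)}V$ changes only at jumps of $\Psi_V$. So $\operatorname{End}_{R(c)}V$ is either $\mathbb C$, or equals $\operatorname{End}_{R^+(j)}V$ for the last jump $j<c$. By (BH3), $V|R(c)$ is multiplicity-free.

**Part 1.** Write $\sigma|R(c)\cong M_\sigma(c)\cdot U$. Since $R^+(z)\subset R(c)$,
$$V|R(c)\cong M_\sigma(c)\cdot\operatorname{Hom}_{R^+(z)}(\rho,U).$$
Hence $M_\sigma(c)=1$. In the same way, $M_\rho(c)=1$.

Let $\chi$ be a character of $R^+(c)$ occurring in $V\subset\check\rho\otimes\sigma$. Then $\operatorname{Hom}_{R^+(c)}(\chi\otimes\rho,\sigma)\neq0$. So one constituent of $\sigma|R^+(c)$ is a twist of a constituent of $\rho|R^+(c)$. Conjugating by $P$ gives the same for all of them.

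**Part 2.** The restriction $\sigma|R(x)$ has $n/(D_\sigma(x)M_\sigma(x))$ distinct constituents. So for $x\le z$, formula (6) reads
$$\Psi_\sigma'(x)=M_\sigma(x)/D_\sigma(x).$$
By part 1, $M_\sigma(x)=1$ for $x\le c$, and $D_\sigma(x)=D_\rho(x)$ for $x>c$. The formula for $M_\sigma(x)$ when $x>z$ is (3).

**Part 3.** The group $P$ permutes the constituents of $\sigma|R(c)$ transitively. Hence $W_F=PW_L$, and $L/F$ is totally wildly ramified.

By part 1, $\operatorname{End}_{R(c)}\sigma$ is the permutation representation on $W_F/W_L$. Taking $R(x)$-fixed vectors for $x\le c$ gives
$$h_x(\sigma,\sigma)=[W_F:W_LR(x)]=\psi_{L/F}'(x).$$
The last equality is the usual formula for $\psi_{L/F}'$. For non-Galois $L/F$, it follows from the Galois case by transitivity and [BH19, 1.4]. Now (6) gives the first line of (2).

If $c\le x\le z$, then $y=\iota_{\sigma,\rho}(x)\le c$. By Theorem A,
$$\psi_{L/F}(y)/n=\Psi_\sigma(y)=\kappa-\Psi_\rho(x),\qquad \Psi_\sigma(x)=\kappa-\Psi_\rho(y).$$
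Eliminating $y$ gives the second line. The third line is Lemma 1. ∎

## 7. Proof of Theorem D

Let $\sigma$ correspond to $\Theta$, and let $\theta$ realize $\Theta$ on the given stratum. Put $E=F[\beta]$, $k=-k_0(\beta,\mathfrak a)$ and $\kappa=k/n$. The next lemma adapts [BH19, 2.6] to non-minimal $\beta$.

**Lemma 6.** *If $E/F$ is separable, then $\Psi_\sigma=\psi_{E/F}/n$ on $[0,\kappa/2]$.*

*Proof.* By continuity, it suffices to treat $x\in\mathbb Z_{(p)}\cap(0,\kappa/2)$ which is neither a jump of $\psi_{E/F}$ nor a slope of a constituent of $\check\sigma\otimes\sigma$.

The lift of $\Theta$ to a tame extension $T$ has parameter field $E\otimes_FT$ [BH96]. Both sides of the identity rescale in the same way, by (F1) and [BH19, 1.1]. So we may assume that $x$ is an integer.

Take a character $\chi$ of $F^\times$ of Swan exponent $x$. The representation $\chi\otimes\sigma$ corresponds to the simple character $\chi\theta=(\chi\circ\det)\theta$ [BH17, 7.4]. By (5) and (F2), $n\Psi_\sigma(x)$ is the least $j\ge0$ such that $\theta$ and $\chi\theta$ intertwine on $H^{j+1}=H^{j+1}(\beta,\mathfrak a)$.

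Put $l=\lfloor k/2\rfloor$. Since $nx\le l$, the character $\chi\circ\det$ is trivial on $H^{l+1}$. So we need only consider $j\le l$. For such $j$, we use the following facts from [BK, §3.1, (3.3.1), (3.3.2)]:

* $H^{j+1}=U_E^{j+1}H^{l+1}$;
* the intertwining of $\theta|H^{l+1}$ in $\mathrm{GL}_n(F)$ is $E^\times J^1(\beta,\mathfrak a)$;
* this group normalizes $H^{j+1}$ and fixes $\theta$.

An element intertwining $\theta$ with $\chi\theta$ on $H^{j+1}$ intertwines $\theta|H^{l+1}$ with itself, and therefore fixes $\theta$. So the two characters intertwine on $H^{j+1}$ exactly when they are equal there. This happens exactly when $\chi\circ N_{E/F}$ is trivial on $U_E^{j+1}$. The least such $j$ is $\psi_{E/F}(x)$, by [BH19, 1.3]. ∎

Now suppose that the largest jump $j_\infty$ of $\psi_{E/F}$ is less than $\kappa/2$. Let $\rho$ be the parent attached to $\beta_{s-1}$ in the proof of Lemma 2, and define $c$ as in Theorem C. We claim that $\Psi_\sigma=\psi_{E/F}/n$ on $[0,c]$.

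If $c\le\kappa/2$, this is Lemma 6. Otherwise, both functions have slope $1$ on $(j_\infty,\kappa/2)$. On $(0,c]$, the derivative $\Psi_\sigma'$ is non-decreasing by (6), and is at most $1$ by Theorem C(2). So both functions keep slope $1$ up to $c$. This proves the claim.

The proof of Theorem C(3) now gives (2) with $E$ in place of $L$. The ratio of $k_0(\beta_i,\mathfrak a)$ to the period of $\mathfrak a$ does not depend on the realization [BK, (1.4.13)]. We may therefore repeat the argument for $\rho$, and conclude by induction on $s$.

Finally, suppose that $F$ has characteristic zero and $[E_i:F]=p^{r_i}$. Let $w$ be the exponent of the different of $E_i/F$ minus $(p^{r_i}-1)$. Then $w\le r_ip^{r_i}v_F(p)$ [S, Ch. III, §6]. By [BH19, 1.6 Corollary], the largest jump of $\psi_{E_i/F}$ is at most
$$\frac{w}{p^{r_i-1}(p-1)}\le\frac{rp\,v_F(p)}{p-1}.$$
Since $\kappa_i\ge\kappa_s$, the last assertion follows. ∎

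## 8. An example

Take $p=2$ and the four-dimensional representation $\sigma$ of [BH19, 8.4 Example]. It has Swan exponent $2$, and every nontrivial constituent of $\check\sigma\otimes\sigma$ has slope $1/3$. By (6),
$$\Psi_\sigma(x)=\max\{x/4,\ 4x-5/4\}\qquad(0\le x\le z_\sigma).$$

No twist of $\sigma$ has odd Swan exponent. So a parent $\rho$ has dimension $2$ and is nearer to $\sigma$ than the trivial character is. It therefore has Swan exponent $1$. Choose $\rho$ to extend to $W_F$, as in Lemma 2. Then $\Psi_\rho(x)=\max\{x/2,\ 2x-1/2\}$ on $[0,1/2]$ [BH19, 3.8 and 6.2 Example].

Equation (4) gives $z=3/8$ and $\kappa=1/4$. Thus $\Psi_\sigma$ has successive slopes $1/4$, $4$, $2$ on $[0,1/2]$, and is neither convex nor symmetric in the sense of (BH1). Nevertheless, the curve $\Psi_\sigma(x)+\Psi_\rho(y)=1/4$ is
$$\max\{x+8y,\ 8x+y\}=3,$$
which is symmetric in $x$ and $y$. Here $V=\check\rho\otimes\sigma$ is irreducible of dimension $8$ and Swan exponent $3$.
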